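\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\newenvironment{Proof}{\par\medskip\noindent{\em Proof. }}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\F}{\mathbb F}
\newcommand{\s}{\mathfrak{sl}}
\newcommand{\e}{\varepsilon}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}

\begin{document}
\title{\bf Nonsolvable Lie algebras of dimension at most 7}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify and count the nonsolvable Lie algebras of dimension $\le7$ over every finite field. This includes the classification of the 7-dimensional simple Lie algebras over algebraically closed fields of characteristic 2 and 3.
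\end{abstract}

\section{Introduction}

Several lists of small Lie algebras over finite fields are available. De Graaf \cite{G} determined the solvable algebras of dimension $\le4$, Schneider \cite{Sch} treated nilpotent ones, and Strade \cite{St} listed the nonsolvable algebras of dimension $\le 6$. In dimension 7 the nonsolvable algebras are known over the reals \cite{Tu}, but we know of no such list over a finite field.

In characteristic 2 the difficulty begins with the simple algebras. Vaughan-Lee \cite{VL} found those of dimension $\le9$ over $\F_2$ by computer. Over an algebraically closed field, Grishkov and Guerreiro \cite{GG} studied the two known algebras of dimension 7. With de Araujo \cite{GGA} they showed that there is no other of absolute toral rank 3, and left the general case open. We settle it in Theorem \ref{simple}, without using these results. We then obtain the full list.

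\begin{theo}\label{main}
Let $k$ be a field with $q$ elements and characteristic $p$, and put $\delta:=\gcd(3,q-1)$. The nonsolvable Lie algebras of dimension $\le7$ over $k$ are those of Theorems \ref{perfect}, \ref{odd}, \ref{evenS} and \ref{even6}. The numbers of isomorphism classes are as follows.
\begin{center}
\begin{tabular}{l|c|c|c|c|c}
$\dim L$&3&4&5&6&7\\ \hline
$p=2$&1&2&5&$2q+16$&$2q^2+13q+59+3\delta$\\
$p=3$&1&1&4&$2q+17$&$q^2+7q+42$\\
$p=5$&1&1&4&$q+13$&$q^2+4q+25+\delta$\\
$p=7$&1&1&3&$q+11$&$q^2+4q+25$\\
$p>7$&1&1&3&$q+11$&$q^2+4q+21+\delta$
\end{tabular}
\end{center}
\end{theo}

For $p\le5$ the numbers in dimension 6 differ from those of \cite{St}. The differences are located at the end of the paper. We do not treat dimension 8, where the problem contains the classification of the 5-dimensional solvable algebras.

\bigskip

We recall some notions and results; see \cite{SF} for the general theory. Throughout, $k_2$ is the quadratic extension of $k$, and $F$ is an algebraically closed field of characteristic $p>0$. We write $C(L)$ for the center, $\Out L:=\Der L/\ad L$, and $H^i(L):=H^i(L,k)$. The {\em core} of $L$ is the last term of its derived series. For simple $G$, let $G_{[p]}$ be the $p$-envelope of $G$ in $\Der G$. The maximal dimension of a torus in $G_{[p]}$ is the {\em absolute toral rank} of $G$. We use the following theorems.
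\begin{enumerate}
\item[(A)] A simple Lie algebra of dimension $\le6$ over $F$ is 3-dimensional, or $p=5$ and it is the Witt algebra $W(1;\underline1)$. There is exactly one 3-dimensional simple algebra over $k$, and one over $F$ \cite[Theorems 2.2 and 3.2]{St}.
\item[(B)] For $p\ge5$ every simple Lie algebra over $F$ is classical, of Cartan type or Melikian \cite{PS}. For $p=2$ none has absolute toral rank 1 \cite{Sk}.
\item[(C)] For $p\ge5$ the algebra $W(1;\underline1)$ has only inner derivations, a connected automorphism group \cite{Jac}, and 1-dimensional $H^2$ \cite{Bl}. For $p=3$ the automorphism group of $\mathfrak{psl}(3,F)$ is the connected group $G_2(F)$ \cite{FG}.
\item[(D)] There are $1$, $2$, $q+5$, $q^2+3q+11+\delta$ solvable Lie algebras over $k$ of dimension $1,2,3,4$ if $p>2$, and $1$, $2$, $q+4$, $q^2+3q+10+\delta$ if $p=2$. They are listed in \cite{G}.
\item[(E)] (Lang; see \cite[\S21]{MT}.) Let a connected algebraic $k$-group $\Gamma$ act transitively, with closed connected stabilizers, on a set with a compatible Frobenius map. Then the fixed points form one $\Gamma(k)$-orbit. In particular, a $k$-algebra whose automorphism group over $\bar k$ is connected has no other $k$-form.
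\end{enumerate}

We proceed in four steps. Section 2 describes the small modules of the 3-dimensional simple algebra. Section 3 determines the simple algebras and Section 4 the perfect ones. Section 5 determines the algebras with a given core.

\section{The simple algebra of dimension 3}

Let $S$ denote the 3-dimensional simple algebra. It is perfect and unimodular. Therefore the cup product
$$H^i(S,V)\times H^{3-i}(S,V^*)\to H^3(S)=k$$
is a perfect pairing, and $H^1(S)=H^2(S)=0$. Also $S\cong S^*$ as a module. If a central element of the augmentation ideal of the enveloping algebra acts invertibly on $V$, then $H^*(S,V)=0$.

For $p\ge3$ we have $S=\s(2,k)$, with standard basis $(e,h,f)$, and $\Aut S=\mathrm{PGL}_2(k)$. Let $V(n)$ be the restricted irreducible module of dimension $n+1\le p$. For $p=3$ and $\lambda\in k$, let $M_\lambda$ be the module with basis $m_i$ ($i\in\mathbb Z/3$) and
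$$hm_i=2im_i,\quad em_i=m_{i+1},\quad fm_0=\lambda m_2,\quad fm_1=\lambda m_0,\quad fm_2=(\lambda+1)m_1.$$
The cohomology groups in the next proposition are known; see \cite{Dz}.

\begin{prop}\label{mododd} Let $p\ge3$.
\begin{enumerate}
\item The nontrivial irreducible $S$-modules $V$ of dimension $\le4$ are absolutely irreducible. Their $\Aut S$-orbits are represented by $V(1)$, $V(2)$, $V(3)$ if $p\ge5$, and by $V(1)$, $V(2)$, $M_\lambda$ $(\lambda\in k)$ if $p=3$.
\item For these modules $H^1(S,V)=H^2(S,V)=0$ unless $V=V(p-2)$. In that case both spaces are 2-dimensional, and $\SL_2(k)$ is transitive on their nonzero vectors.
\item If $p=3$, then $H^1(S,V(1))$ and $H^2(S,V(1))$ are isomorphic to the same $\GL_2(k)$-module $U$, and $\GL_2(k)\to\GL(U)$ is bijective.
\end{enumerate}
\end{prop}
\begin{Proof}
(1) Over $\bar k$ the irreducible modules are the $V(n)$ and nonrestricted modules of dimension $p$. An irreducible $k$-module becomes a sum of pairwise nonisomorphic Galois conjugates. Since $V(0)$ and $V(1)$ are defined over $k$, our $V$ is absolutely irreducible.

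Let $p=3$ and let $V$ have character $\chi\ne0$. Under the trace form, $\chi$ is a nonscalar matrix, hence conjugate to a companion matrix. So we may assume $h^3=h$ and $e^3=1$ on $V$. Choose $m_0\neq0$ with $hm_0=0$ and put $m_i:=e^im_0$. Then $fm_0=\lambda m_2$ for some $\lambda\in k$, and this forces $V=M_\lambda$. The $\Aut S$-invariant Casimir element $\Omega:=h^2+2h+4fe$ acts on $M_\lambda$ by $\lambda$. Hence different $\lambda$ give different orbits.

(2), (3) The central element $e^3$ is invertible on $M_\lambda$, and $\Omega$ acts on $V(n)$ by $n(n+2)$. Only $V(p-2)$ remains. Its cohomology is computed by the cochains annihilated by $h$. If $v_\pm$ are the vectors of weight $\pm(p-2)$, these cochains are spanned by
$$e\mapsto v_-,\quad f\mapsto v_+,\qquad h\wedge e\mapsto v_-,\quad h\wedge f\mapsto v_+,$$
and the differential vanishes on them. Thus $H^1$ and $H^2$ have the $\SL_2$-weights $\pm p$, and each is the Frobenius twist of the natural module. For $p=3$ the $\GL_2$-weights are $(2,-1)$ and $(-1,2)$, so $g=(g_{ij})$ acts as $(\det g)^{-1}(g_{ij}^3)$. This map is injective on $\GL_2(k)$.
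\end{Proof}

Now let $p=2$. Then $S$ has a basis with $[h,e]=e$, $[h,f]=f$, $[e,f]=h$. The algebra $U:=\Out S$ is abelian, with basis $D_1:=(\ad e)^2$, $D_2:=(\ad f)^2$ \cite[Proposition 3.3]{St}. The map $S\to U$, $x\mapsto(\ad x)^2$, is semilinear and onto, with kernel $kh$. Hence automorphisms fix $h$ and preserve $[h,S]=ke+kf$. It follows that $\Aut S=\SL_2(k)$, and this group acts on $U$ as $\SL(U)$. The same holds over $F$.

Let $Z(\lambda,\beta)$ be the module with basis $v_0,\dots,v_3$ and
\begin{gather*}
hv_i=(\lambda+i)v_i,\qquad fv_i=v_{i+1}\ (i<3),\qquad fv_3=\beta v_0,\\
ev_0=0,\qquad ev_1=\lambda v_0,\qquad ev_2=v_1,\qquad ev_3=(\lambda+1)v_2.
\end{gather*}
For $\omega\in k$ let $V_\omega$ be the free module over $k[h]/(h^2+h+\omega)$ with basis $v,w$. Let $e$ and $f$ act on it semilinearly with respect to $h\mapsto h+1$, by
$$ev=v,\quad ew=w+hv,\quad fv=w,\quad fw=\omega hv+hw.$$
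One checks $ef+fe=h$ and $e^4=1$ on $v$ and $w$.

\begin{prop}\label{modeven} Let $p=2$.
\begin{enumerate}
\item Over $F$, a 4-dimensional module $V$ with $SV=V$ is $\Aut S$-conjugate to $Z(1,1)$ or to some $Z(\lambda,0)$ with $\lambda\ne0$. Of these only $Z(1,0)$ is reducible.
\item Over $k$, the $\Aut S$-orbits of nontrivial irreducible modules of dimension $\le4$ are represented by $S$ and the $V_\omega$ $(\omega\in k)$. One has $H^*(S,V_\omega)=0$.
\end{enumerate}
\end{prop}
\begin{Proof}
(1) The elements $e^4$, $f^4$ and $\Omega:=h^2+h$ are central, and
\begin{equation}\label{quartic}(xe+yf)^4=x^4e^4+x^2y^2\Omega+y^4f^4.\end{equation}
On an irreducible module this binary form has a zero, so we may assume $e^4=0$. An $h$-eigenvector in $\ker e$ then exhibits the module as a quotient of some $Z(\lambda,\beta)$. Inspection of $\ker e$ shows that $Z(\lambda,\beta)$ is irreducible, unless $\beta=0$ and $\lambda\in\F_2$. In that case its composition factors are $F$ and $S$.

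Let $V$ be irreducible of dimension 4, and let $\Omega$ act by $\omega=\lambda^2+\lambda$.

If $\omega\ne0$, the form \eqref{quartic} vanishes on exactly two lines, which we take to be $Fe$ and $Ff$. Then $V=Z(\lambda,0)$, and $h$ acts by $\lambda$ on $\ker e$ and by $\lambda+1$ on $\ker f$. Interchanging $e$ and $f$ gives $Z(\lambda+1,0)$. So there is one orbit for this $\omega$, and the stabilizer is the diagonal torus.

If $\omega=0$, the form is the fourth power of a nonzero linear form, and we normalize $e^4=0$, $f^4=1$. The vector $v_1\in Z(0,1)$ shows that $Z(0,1)\cong Z(1,1)$. Again there is one orbit. The stabilizer is that of the linear form, which is an additive group.

If $V=SV$ is reducible, it is a nonsplit extension of $S$ by $F$. These extensions correspond to the nonzero elements of $H^1(S,S^*)\cong U$. They form one orbit, which contains $Z(1,0)$.

(2) By (1) there is no nontrivial irreducible module of dimension $\le2$ over $\bar k$. So our modules are absolutely irreducible, and those of dimension 3 are adjoint. As $e^4=1$ on $V_\omega$, this module is irreducible and has no cohomology. The scalar $\omega$ is an invariant of the orbit, and the stabilizers found in (1) are connected. Now apply (E).
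\end{Proof}

\section{Simple Lie algebras}

Let $p=2$. Let $\cW$ be the span of the divided powers $x^{(i)}$ ($i\le7$) modulo constants, with $[u,v]:=\partial u\,\partial v$. The map $u\mapsto(\partial u)\partial$ identifies it with the Zassenhaus algebra $W(1;\underline3)^{(1)}$. Let $\cH$ be the span of the $x^{(i)}y^{(j)}$ ($i\le1$, $j\le3$) modulo constants, with
$$[u,v]:=\partial_xu\,\partial_xv+\partial_yu\,\partial_yv.$$
This is the non-alternating Hamiltonian algebra $P(1,2)$ of Lin \cite{Lin}. Both algebras are simple of dimension 7 and are defined over $\F_2$.

\begin{lemm}\label{conn}
Over $F$ the algebras $\cW$ and $\cH$ are not isomorphic, and their automorphism groups are connected.
\end{lemm}
\begin{Proof}
Grade $G=\cW$ or $\cH$ by giving a monomial of degree $n$ the degree $n-2$. No nonzero element of $G_{\ge0}$ centralizes $G_{-1}$. Hence $G_{\ge0}$ determines the filtration $(G_{\ge i})$, and a graded automorphism is determined by its action on $G_{-1}$.

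We show that $G_{\ge0}$ is invariant under $\Aut G$, and that the graded automorphisms are just those of the grading torus $\{\tau_t\}$. This gives connectedness, because for $\sigma\in\Aut G$ the curve $\tau_t\sigma\tau_t^{-1}$ then extends to $t=0$ with a graded automorphism as its value.

Put $M:=\{g\in G\mid(\ad g)^2\text{ is inner}\}$. This is a graded subspace, invariant under $\Aut G$.

(1) Let $G=\cW$. If $K\ne G_{\ge0}$ were a subalgebra of codimension 1, then $\operatorname{gr}K$ would contain $x$. It would therefore be spanned by $x,\dots,x^{(6)}$, although $[x^{(3)},x^{(6)}]=x^{(7)}$. So $G_{\ge0}$ is invariant, and $\dim G_{-1}=1$ gives the second claim. The formula $(g\partial)^2=g(\partial g)\partial$ shows that $x^{(i)}\in M$ for $i=2,3,4,6,7$. Hence $\dim M\ge5$.

(2) Let $G=\cH$ and $c:=xy^{(3)}$. The derivations $\ad x$ and $\ad c$ have square zero, and $\ad y^{(2)}$ is idempotent. The following squares are outer: $(\ad y)^2$, which has degree $-2$; $(\ad xy)^2$, which is the identity on $G_{-1}$; and $(\ad y^{(3)})^2=(\ad xy^{(2)})^2$, which maps $x\mapsto0$, $y\mapsto y^{(3)}$. Therefore
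$$M=\langle x,\ y^{(2)},\ y^{(3)}+xy^{(2)},\ c\rangle,$$
and in particular $\cH\not\cong\cW$. We get $M':=[M,M]=\langle y^{(2)},y^{(3)},c\rangle$ and $M\cap[M',M']=Fc$. So $Fc$ is invariant, and so is its normalizer $G_{\ge0}$.

A graded automorphism preserves $Fx=M\cap G_{-1}$, $Fy=[M\cap G_0,G_{-1}]$ and $Fxy=[G_0,G_0]$. As $\ad xy$ interchanges $x$ and $y$, the two eigenvalues on $G_{-1}$ have the same square. So they are equal.
\end{Proof}

\begin{theo}\label{simple}
The simple Lie algebras of dimension 7 over $F$ are $\cW$ and $\cH$ if $p=2$, $\mathfrak{psl}(3)$ if $p=3$, and $W(1;\underline1)$ if $p=7$. There are none for other $p$.
\end{theo}
\begin{Proof}
For $p\ge5$ this follows from (B) by comparing dimensions. Let $G$ be simple of dimension 7 and $p\le3$. A nonzero toral element $t\in G_{[p]}$ defines a grading $G=\bigoplus_{i\in\F_p}G_i$. By simplicity $G_0=[G_1,G_{-1}]$, and $G_0$ acts faithfully on $G_1+G_{-1}$. As $G$ is perfect, every element of $G_{[p]}$ has trace 0.

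\medskip\noindent
(1) {\em The case $p=3$.} Let $H$ be a Cartan subalgebra and $T$ the maximal torus of its $p$-envelope. For toral $0\neq t\in T$ the remarks above leave, up to the sign of $t$, only
$$(\dim G_0,\dim G_1,\dim G_{-1})=(3,2,2),\ (2,1,4),\ (1,3,3).$$

Suppose $\dim T\ge2$. Choose a root $\alpha\neq0$ with $[G_\alpha,G_{-\alpha}]\ne0$, and $t\in\ker\alpha$. Then $G_0=H+G_\alpha+G_{-\alpha}\cong\s(2)$ and $H=Fh$, where we take $h$ standard. Its eigenvalues on the 2-dimensional modules $G_{\pm1}$ lie in $\F_3$, whence $\dim T=1$. This is a contradiction. So $T=Ft$ and $H=G_0$. Every element of $H$ has a single eigenvalue on $G_1$ and the opposite one on $G_{-1}$, and some element acts invertibly on both.

(i) In case $(3,2,2)$ the nilpotent algebra $H$ is triangulable on $G_{\pm1}$. By faithfulness it is abelian and spanned by $t,n_+,n_-$, where $n_\pm$ is nonzero nilpotent on $G_{\pm1}$ and zero on $G_{\mp1}$. Then $[n_+G_1,G_{-1}]=[G_1,n_-G_{-1}]=0$. So $\dim[G_1,G_{-1}]\le1$, which is false.

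(ii) In case $(2,1,4)$ let $G_1=Fx$. For $y,y'\in G_{-1}$ we have $[x,[y,y']]=0$, that is, $[[x,y],y']=[[x,y'],y]$. Choose $y$ such that $[x,y]$ acts invertibly on $G_{-1}$, and $y'\ne0$ with $[x,y']=0$. This gives a contradiction.

(iii) In case $(1,3,3)$ write $[x,y]=B(x,y)h$ for $x\in G_1$, $y\in G_{-1}$. Then
\begin{equation}\label{star}[[x,x'],y]=[h,\,B(x,y)x'-B(x',y)x],\end{equation}
and there is a mirror identity with $G_1$ and $G_{-1}$ interchanged.

Suppose $B$ has rank 1, with kernels $N_\pm\subset G_{\pm1}$. By \eqref{star}, $[G_1,G_1]$ centralizes $N_-$. By the mirror identity, no element of $G_{-1}\setminus N_-$ does. So $[G_1,G_1]\subset N_-$, and likewise $[G_{-1},G_{-1}]\subset N_+$. Then $N_++N_-$ is an ideal, which is impossible.

Hence $B$ has rank $\ge2$. Now \eqref{star} shows that $\Lambda^2G_1\to G_{-1}$ is bijective and, with $y=[x,x']$, that $B(x,[x,x'])=0$. Likewise $B([y,y'],y)=0$. Take any basis $x_1,x_2,x_3$ of $G_1$ and put $y_1:=[x_2,x_3]$, and so on cyclically. After scaling $h$ we have $B(x_i,y_j)=\delta_{ij}$. By \eqref{star}, $[y_1,y_2]=[h,x_3]$. This vector is orthogonal to $y_1$ and $y_2$, so it lies in $Fx_3$. As $x_3$ was arbitrary, $h$ is a scalar on $G_1$. Rescaling the $x_i$ makes this scalar 1. The multiplication table is now determined, so $G\cong\mathfrak{psl}(3)$.

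\medskip\noindent
(2) {\em The case $p=2$.}

(i) {\em Always $\dim G_1=4$.} The trace shows that $\dim G_1$ is even, and $\dim G_1=2$ would give $\dim G\le3$. Suppose $\dim G_1=6$, and write $[x,y]=B(x,y)h$ on $G_1$. Choose $x,y$ with $B(x,y)=1$, and let $N\subset G_1$ be their orthogonal complement. The Jacobi identity gives $[h,N]=0$, and $B(z,z')[h,x]=B(z,z')[h,y]=0$ for $z,z'\in N$. So either $h$ or $N$ is central, which is impossible.

(ii) {\em The absolute toral rank $r$ is 3.} Let $T\subset G_{[2]}$ be a torus of dimension $r$, and $G^T$ its centralizer in $G$. Summing $\dim G_1$ over the toral elements of $T$ gives
$$4(2^r-1)=2^{r-1}(7-\dim G^T).$$
Hence $r\le3$. By (B), $r\ge2$.

Suppose $r=2$. Then $G=Fh\oplus V_1\oplus V_2\oplus V_3$ with 2-dimensional root spaces $V_i$. For each $i$ there is a toral $t_i\in T$ with centralizer $Fh+V_i$, and $h\in\sum_{j\ne i}[V_j,V_j]$. So we may assume $[V_1,V_1]=[V_2,V_2]=Fh$.

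If $h$ is not a scalar on $V_1$, choose $y\in V_1$ independent of $z:=[h,y]$. Then $(\ad y)^2$ commutes with $T$, kills $y$, and has a nonzero eigenvalue on $z$. Its semisimple part enlarges $T$, which is impossible.

If $h$ is a nonzero scalar on $V_1$, then $K:=Fh+V_1\cong S$. This algebra has a basis with $[x,y]=z$, $[y,z]=x$, $[z,x]=y$, so $(\ad x)^2$ and $(\ad y)^2$ span a 2-dimensional torus of $\Der K$. It lifts to a torus in the 2-envelope of $K$ in $G_{[2]}$. Adding $t_1$, which centralizes $K$, gives $r\ge3$.

Thus $[h,V_1]=0$, and likewise $[h,V_2]=0$. But $V_1+V_2$ generates $G$, so $h$ is central. This contradiction shows $r=3$.

(iii) {\em Some $t$ has $G_0\cong S$.} By (i) and (ii), $G^T=0$, and each of the 7 nonzero elements of $\F_2^3$ is a root of multiplicity 1. This is a thin decomposition in the sense of \cite{GGRZ,CSS}. The subalgebras $G_0$ for $t\in T$ correspond to the lines $\{\alpha,\beta,\gamma\}$ of the Fano plane. Say that such a line {\em produces} $\gamma$ if $[G_\alpha,G_\beta]\ne0$. Since $G_0=[G_1,G_1]$, every point is produced by at least two lines.

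Suppose no line produces all its points. Counting shows that each line then produces exactly two points, and that each point $\gamma$ lies on exactly one line $\{\alpha,\beta,\gamma\}$ which does not produce it. For $0\ne x\in G_\gamma$ the derivation $(\ad x)^2$ is a nonzero scalar on $G_\alpha+G_\beta$ and zero on the other root spaces. This contradicts (i). So some line produces all its points, and its $G_0$ is simple.

(iv) {\em Multiplication tables.} Let $t$ be any toral element with $G_0=S$, and put $V:=G_1$. As $S+[S,V]$ is an ideal, $V=[S,V]$. By Proposition \ref{modeven} we may assume $V=Z(\lambda,\beta)$, where $\beta=0\ne\lambda$ or $\lambda=\beta=1$. The $h$-weights give $[v_0,v_2]=ah$ and $[v_1,v_3]=bh$ for some $a,b\in F$. Applying $e$ and $f$ to these equations yields
\begin{align*}
[v_0,v_1]&=ae,&[v_0,v_3]&=be+(\lambda+1)af,\\
[v_1,v_2]&=be+\lambda af,&[v_2,v_3]&=bf+a\beta e.
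\end{align*}
Call this table $G(\lambda,\beta,a,b)$. We have $(a,b)\ne(0,0)$, and scaling $V$ multiplies $(a,b)$ by an arbitrary nonzero factor.

Suppose $b=0$. If $(\lambda,\beta)=(1,0)$, then $v_3$ is central, which is impossible. If $(\lambda,\beta)=(1,1)$, then $G\cong G(1,1,1,0)$. If $\lambda\notin\F_2$, we interchange $e$ and $f$ and use $v_3$ as the highest weight vector; this makes $b\neq0$. It therefore remains to treat $b=1$.

(v) {\em Every $G(\lambda,\beta,a,1)$ is isomorphic to $G(1,0,0,1)$.} Let $\mu^2=\lambda+1$, so that $\mu\beta=0$. Put $X:=v_3+\mu f+\beta e$ and
\begin{align*}
u_1&:=[X,v_2]=f+a\beta e+\mu v_3+\beta v_1,\\
u_2&:=[X,v_1]=h+\mu v_2+\beta v_0,\\
u_3&:=[X,v_0]=e+\mu^2af+\mu v_1.
\end{align*}
Treating $\beta=0$ and $\mu=0$ separately, one reads off from the table that $X,u_1,u_2,u_3,v_0,v_1,v_2$ is a basis of $G$, that $[X,u_i]=0$, and that
$$[u_1,u_2]=\lambda u_1+a\beta u_3,\quad[u_1,u_3]=\lambda u_2,\quad[u_2,u_3]=\lambda u_3+\mu^2au_1.$$
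So $S':=[X,G]=\langle u_1,u_2,u_3\rangle$ is a simple subalgebra which centralizes $X$.

The derivation $D:=\ad h+\lambda t$ satisfies $DX=X$, and therefore it normalizes $S'$. Every derivation of $S'$ is induced by an element of the 2-envelope of $S'$, and this envelope kills $X$. Subtracting such an element from $D$, we obtain $D'\in G_{[2]}$ with $D'S'=0$ and $D'X=X$. The torus generated by the semisimple part of $D'$ contains a toral element $t'$ with $t'S'=0$ and $t'X=X$. By (i) the centralizer of $t'$ is $S'$. The odd part for $t'$ contains the $S'$-invariant vector $X$, so it is reducible. Applying (iv) to $t'$ gives $G\cong G(1,0,a',1)$ for some $a'$.

In this last algebra let $s^2=a'$, and replace $v_0,v_1,v_2$ by $v_0+se$, $v_1+sh$, $v_2+sf$. The action of $S$ is unchanged and $a'$ becomes 0.

\medskip
By (iv) and (v) there are at most two isomorphism classes. By Lemma \ref{conn} they are $\cW$ and $\cH$.
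\end{Proof}

\begin{theo}\label{simplek}
The simple Lie algebras of dimension $\le7$ over $k$ are $S$ and $S\otimes k_2$, together with $\cW$ and $\cH$ if $p=2$, $\mathfrak{psl}(3,k)$ if $p=3$, and $W(1;\underline1)$ if $p=5,7$.
\end{theo}
\begin{Proof}
A simple algebra is central simple over its centroid, where its dimension is at least 3. If the centroid is not $k$, then (A) gives $S\otimes k_2$. Otherwise the algebra is a form of one in (A) or Theorem \ref{simple}. The form is unique by (A), (C), (E) and Lemma \ref{conn}.
\end{Proof}

\section{Perfect Lie algebras}

We use two standard constructions.

First, if $L$ is perfect, then $P:=L/C(L)$ has trivial center. For fixed $P$, these $L$ correspond to the $\Aut P$-orbits of subspaces $Y\subset H^2(P)$, with $\dim Y=\dim C(L)$ (cf.\ \cite{SS}). We write $L=P[Y]$, and $\widehat P$ if $\dim Y=1$ and there is only one orbit of lines. Since $L$ is perfect, $\Aut L$ and $\Out L$ are the stabilizers of $Y$ in $\Aut P$ and $\Out P$.

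Second, for an $S$-module $V$ and $c\in H^2(S,V)$, let $E(V,c)$ be the corresponding abelian extension of $S$. Its radical is $V$. So its isomorphism class is the orbit of $(V,c)$ under automorphisms of $S$ and compatible isomorphisms of modules.

In the Hochschild--Serre spectral sequence \cite{HS} of $E(V,c)$ the differential $d_2$ is the product with $c$. As $H^2(S)=0$, there is an exact sequence
\begin{equation}\label{HS}
0\to c^\perp\to H^2(E(V,c))\to(\Lambda^2V^*)^S,
\end{equation}
where $c^\perp\subset H^1(S,V^*)$ is the annihilator of $c$. The last map is onto if $c=0$. If $c\ne0$, its image contains no nondegenerate form $\theta$, because $d_2\theta$ is, up to sign, the image of $c$ under the isomorphism $V\to V^*$ defined by $\theta$.

\medskip
For $p\ge3$ put $P_0:=S\ltimes V(1)$, and let $\theta$ be the invariant symplectic form on $V(1)$. For $p=3$ fix a basis $u_1,u_2$ of $U$ and put $P_1:=E(V(1),u_1)$. We identify $H^1(S,V(1)^*)$ with $U$ by means of $\theta$.

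For $p=2$ put $A:=k[\e]/(\e^2)$ and $R_0:=S\otimes A$. Let $R_1$ be the free $A$-module on $e,h,f$ with
$$[h,e]=e+\e f,\qquad[h,f]=f,\qquad[e,f]=h.$$
It is the extension of $S$ by the adjoint module with the cocycle $h\wedge e\mapsto f$. It is nonsplit, because this cocycle pairs nontrivially with $D_1\in H^1(S,S)$.

\begin{theo}\label{perfect}
The nonzero perfect Lie algebras of dimension $\le7$ over $k$ are $S$, $S\oplus S$, $S\otimes k_2$ and the following. They are pairwise nonisomorphic.
\begin{center}
\begin{tabular}{l|l|l|l}
&$\dim 5$&$\dim 6$&$\dim 7$\\ \hline
$p=2$&&$R_0$, $R_1$&$\widehat R_0$, $\widehat R_1$, $S\ltimes V_\omega$ $(\omega\in k)$, $\cW$, $\cH$\\ \hline
$p\ge3$&$P_0$&$S\ltimes V(2)$, $P_0[k\theta]$&$S\ltimes V(1)^2$\\
$p\ge5$&&&$S\ltimes V(3)$\\ \hline
$p=3$&$P_1$&$P_0[ku_1]$, $\widehat P_1$,&$P_0[U]$, $P_0[k\theta+ku_1]$, $\mathfrak{psl}(3,k)$,\\
&&$S\ltimes M_\lambda$ $(\lambda\in k)$&$E(V(1)^2,(u_1,0))$, $E(V(1)^2,(u_1,u_2))$\\
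$p=5$&$W(1;\underline1)$&$\widehat{W(1;\underline1)}$&the nonsplit $E(V(3),c)$\\
$p=7$&&&$W(1;\underline1)$
\end{tabular}
\end{center}
For a given $p$, all rows that apply are to be taken together.
\end{theo}
\begin{Proof}
A perfect algebra centralizes each of its 1-dimensional ideals. Since $H^2(S)=0$, Theorem \ref{simplek} shows that $S$ is the only nonzero perfect algebra of dimension $\le4$. Let $P$ be perfect and not simple.

(1) Suppose $C(P)=0$, and let $I$ be a minimal ideal. Then $2\le\dim I\le4$. If $I$ is perfect, then $I=S$. As $\Out S$ is abelian, $I$ is a direct summand, and $P=S\oplus S$. Otherwise $I$ is abelian and is a nontrivial irreducible $P/I$-module.

If $P/I=S$, then $P=E(I,c)$, and Propositions \ref{mododd} and \ref{modeven} give the orbits of $(I,c)$. For $p=2$ and $I\cong S$, note that $H^2(S,S)\cong U^*$ has one nonzero orbit. This case gives $R_0$ and $R_1$.

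If $P/I\ne S$, then $\dim I=2$ and $\dim P/I=5$. The image of $P$ in $\mathfrak{gl}(I)$ is perfect, so $p\ge3$ and the image is $\s(I)$. Hence $P/I$ is $P_0$ or $P_1$, and the radical $N$ of $P$ centralizes $I$. The bracket $\Lambda^2(N/I)\to I$ maps a trivial module to $I$, so it is zero. Thus $N$ is an $S$-module which extends $V(1)$ by $V(1)$. It splits, because $H^1(S,\mathfrak{gl}(2))=H^1(S,k\oplus S)=0$. So $P=E(V(1)^2,c)$. Here $c=0$ if $p\ge5$. If $p=3$, then $c\in U\otimes k^2$, and the orbit of $c$ is determined by its rank.

(2) Suppose $C(P)\ne0$. We need $H^2$ for the centerless perfect algebras of dimension $\le6$. It vanishes for $S$, $S\oplus S$ and $S\otimes k_2$, and it is given by (C) for $W(1;\underline1)$.

If $V$ is irreducible of dimension 3, then $\Lambda^2V^*\cong V$ has no invariants. So \eqref{HS} gives $H^2(E(V,c))=c^\perp$. This is zero for $p\ge3$. For $R_1$ it is a line. For $R_0$ it is $U$, whose lines form one orbit.

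Next, \eqref{HS} gives $\dim H^2(P_1)=1$, and $H^2(P_0)=k\theta$ for $p\ge5$. For $p=3$ it gives $H^2(P_0)=k\theta\oplus U$. A cocycle $\phi\in Z^1(S,V(1))$, extended by zero, is a derivation of $P_0$, and $1+\phi$ is an automorphism. Up to a common sign, their actions are
\begin{equation}\label{act}\phi\cdot\theta=[\phi],\quad\phi\cdot U=0,\qquad(1+\phi)\cdot\theta=\theta+[\phi].\end{equation}
Here the terms supported on $S\times S$ are coboundaries, since $H^2(S)=0$. The subspace $U$ is invariant under $\Aut P_0$, and $\GL_2(k)$ is transitive on its lines. So there are two orbits of lines, represented by $k\theta$ and $ku_1$, and two orbits of planes, represented by $U$ and $k\theta+ku_1$.

At each step we have listed the orbits of an invariant of $P$. Hence there are no repetitions.
\end{Proof}

\section{Nonsolvable Lie algebras of dimension at most 7}

\begin{lemm}\label{core} Let $P$ be a Lie algebra.
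\begin{enumerate}
\item The pairs $(L,P)$ in which $P$ is an ideal of codimension 1 are the $P\rtimes kd$. Their isomorphism classes correspond to the orbits of $\Aut P\times k^*$ on $\Out P$.
\item If $P$ is perfect and $C(P)=0$, the algebras with core $P$ are the
$$L(P,Q,\varphi):=\{(D,x)\in\Der P\oplus Q\mid D+\ad P=\varphi(x)\},$$
where $Q$ is solvable and $\varphi:Q\to\Out P$ is a homomorphism. Their isomorphism classes correspond to the pairs $(Q,\varphi)$ modulo $\Aut P$ and isomorphisms of $Q$.
\end{enumerate}
\end{lemm}
\begin{Proof}
In (1), a change of the complement $kd$ multiplies $d$ by a scalar and adds an inner derivation (cf.\ \cite{G}). In (2), the canonical map $L\to\Der P\oplus L/P$ is injective, and by dimension its image is $L(P,L/P,\varphi)$. Every isomorphism preserves the core, so it induces an equivalence of the pairs. The converse is clear.
\end{Proof}

By Theorem \ref{perfect}, a core with nonzero center has dimension at least 6. So the lemma covers all cases.

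For $p\ge3$ let $z$ be the derivation of $S\ltimes V$ which is 0 on $S$ and the identity on $V$. We use the same letters for derivations and for their lifts to central extensions.

\begin{theo}\label{odd}
Let $p\ge3$. The nonsolvable, nonperfect Lie algebras of dimension $\le7$ over $k$ are the following, without repetition.
\begin{enumerate}
\item $S\oplus Q$, where $Q$ is solvable and $1\le\dim Q\le4$.
\item $P\rtimes kd$, where $P$ and $d$ are as follows.
\begin{center}
\begin{tabular}{l|l}
$P$&$d$\\ \hline
$S\oplus S$, $S\otimes k_2$; $W(1;\underline1)$ and $\widehat{W(1;\underline1)}$ $(p=5)$&$0$\\
$S\ltimes V(2)$, $P_0[k\theta]$; $P_0$ $(p\ge5)$; $S\ltimes M_\lambda$ $(p=3)$&$0,\ z$\\
$P_0$ $(p=3)$&$0,\ z,\ u_1$\\
$P_0[ku_1]$ $(p=3)$&$0,\ z,\ u_1,\ u_2$\\
$P_1$, $\widehat P_1$ $(p=3)$&$0,\ u_1,\ u_2$
\end{tabular}
\end{center}
\item $L(P,Q,\varphi)$ with $Q=ka\oplus kb$ and $(\varphi(a),\varphi(b))$ as follows, where $\xi\in k$.
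\begin{center}
\begin{tabular}{l|l|l}
$P$&$[a,b]=0$&$[a,b]=b$\\ \hline
$W(1;\underline1)$ $(p=5)$&$(0,0)$&$(0,0)$\\
$P_0$ $(p\ge5)$&$(0,0),(z,0)$&$(\xi z,0)$\\
$P_0$ $(p=3)$&$(0,0),(z,0),(u_1,0),(u_1,u_2)$&$(\xi z,0),(u_1,0),(z,u_1)$\\
$P_1$ $(p=3)$&$(0,0),(u_1,0),(u_2,0),(u_1,u_2)$&$(\xi u_1,0),(u_2,0)$
\end{tabular}
\end{center}
\end{enumerate}
\end{theo}
\begin{Proof}
(1) We determine $\Out P$ with the action of $\Aut P$. It is zero for $S$ and for the first row of the table in 2.

Let $P=E(V,c)$ with $V$ irreducible, and let $D\in\Der P$. It induces a module homomorphism $\rho:V\to S$ with $\rho(v)w=\rho(w)v$. If $\rho\ne0$, then $\rho$ is bijective and $2[\rho(v),\rho(w)]=0$, which is absurd. So $DV\subset V$. Modulo inner derivations, $D$ induces 0 on $S$. It then acts on $V$ by a scalar, which must annihilate $c$. Hence
$$\Out P=kz\ltimes H^1(S,V)\ \text{ if }c=0,\qquad\Out P=H^1(S,V)\ \text{ if }c\ne0,$$
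and $[z,u]=u$ for $u\in H^1(S,V)$. The automorphisms $1+\phi$, $\phi\in Z^1(S,V)$, fix $H^1(S,V)$ and map $z$ to $z-[\phi]$. Modulo these, $\Aut P$ fixes $z$ and acts naturally on $H^1(S,V)$.

Let $p=3$. By Proposition \ref{mododd}, $\Aut P_0$ induces $\GL(U)$ on $U$, and $\Aut P_1$ induces the stabilizer of the vector $u_1$. The latter is transitive on $U\setminus ku_1$.

For the central extensions we take stabilizers, using \eqref{act}. We get $\Out P_0[k\theta]=kz$ for all $p\geq 3$. We get $\Out P_0[ku_1]=kz\ltimes U$, where the group induced on $U$ is the stabilizer of the line $ku_1$. The algebra $\widehat P_1$ has the same automorphisms and derivations as $P_1$. Lemma \ref{core} now gives 1 and 2.

(2) Let $\dim Q=2$. If $Q$ is abelian, $\varphi$ is determined up to $\Aut Q$ by its image, an abelian subalgebra of $\Out P$. In $kz\ltimes U$ such a subalgebra lies in $U$ or is conjugate to $kz$. This gives the first column.

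Let $[a,b]=b$. Then $\Aut Q$ consists of the maps $a\mapsto a+\xi b$, $b\mapsto\eta b$. If $\varphi(b)=0$, the invariant is the $\Aut P$-orbit of $\varphi(a)$. If $\varphi(b)\ne0$, then $\Out P=kz\ltimes U$, $\varphi(b)\in U$ and $\varphi(a)\in z+U$. All such pairs are conjugate to $(z,u_1)$.
\end{Proof}

For $p=2$ the cores have dimension 3, 6 or 7. We write $\mathfrak a$ for the nonabelian algebra of dimension 2. A {\em matrix class} is a square matrix up to similarity and nonzero scalar factors.

\begin{theo}\label{evenS}
Let $p=2$. The Lie algebras $L\neq S$ of dimension $\le7$ with core $S$ are the following $L(S,Q,\varphi)$, without repetition. Put $K:=\ker\varphi$.
\begin{enumerate}
\item $\varphi=0$: the algebras $S\oplus Q$, where $Q$ is solvable and $1\le\dim Q\le4$.
\item $\varphi$ has rank 1: $Q=K\rtimes kd$ and $\varphi(d)=D_1$, with $K$ and $d\in\Out K$ as follows. In the last three rows $K=kx\ltimes k^2$, the element $x$ acts by the matrix $a$, and $(\lambda,b)$ is the derivation with $x\mapsto\lambda x$ which acts by $b$ on $k^2$.
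\begin{center}\small
\begin{tabular}{l|l|l}
$K$&$d$&number\\ \hline
$0$;\ $k$;\ $k^2$&a matrix class&$1$;\ $2$;\ $q+4$\\
$\mathfrak a$&$0$&$1$\\ \hline
$k^3$&a matrix class&$q^2+2q+5+\delta$\\
Heisenberg&a matrix class on $K/[K,K]$&$q+4$\\
$\mathfrak a\oplus kw$&$0$; $w\mapsto w$; a nonzero map $\mathfrak a/[\mathfrak a,\mathfrak a]\to kw$&$3$\\
$a=1$&$(0,b)$ with $b=0$, $b\neq0$ nilpotent, or&\\
&$b$ of trace 1 with or without eigenvalues in $k$&$4$\\
$a=\left(\begin{smallmatrix}0&\xi\\1&1\end{smallmatrix}\right)$, $\xi\in k^*$&$0$, $(0,1)$&$2(q-1)$\\
$a=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$&$0$, $(0,1)$, $(1,\operatorname{diag}(1,0))$&$3$
\end{tabular}
\end{center}
\item $\varphi$ has rank 2: either $Q=\mathfrak a\oplus U$, or $K$ is abelian and $Q=K\oplus kd_1\oplus kd_2$ with $\varphi(d_i)=D_i$. In the second case let $d_i$ act on $K$ by $a_i$, and put $c:=[d_1,d_2]\in K/(a_1K+a_2K)$. Then one of the following holds.
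\begin{enumerate}
\item $\dim K\le2$, $a_2=0$ and $a_1$ is any matrix class. Moreover $c=0$, or $a_1$ is singular and $c$ is one fixed nonzero class. This gives $1$, $3$, $q+7$ algebras for $\dim K=0,1,2$.
\item $\dim K=2$, $a_1=1$ and $c=0$. Either $a_2$ is nonzero nilpotent, or $a_2=\xi b$, where $\xi\in k^*$ and $b$ is one of two fixed matrices of trace 1, with and without eigenvalues in $k$. This gives $2q-1$ algebras.
\end{enumerate}
\end{enumerate}
\end{theo}
\begin{Proof}
By Lemma \ref{core} we must classify the pairs $(Q,\varphi:Q\to U)$ modulo $\SL(U)$. Rank 0 is clear.

(1) The group $\SL(U)$ is transitive on nonzero vectors. So in rank 1 only the pair $(Q,K)$ matters, and we need the orbits of $\Aut K\times k^*$ on $\Out K$. The table contains every solvable $K$ of dimension $\le3$, by \cite{G}.

For abelian $K$ the orbits are the matrix classes. The same holds for the Heisenberg algebra, where $\Out K=\mathfrak{gl}(K/[K,K])$. In size 2 the classes are 0, 1, the nilpotent and the unipotent Jordan block, and the $q$ companion matrices of trace 1.

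In size 3 there are $q^3+q^2+q$ similarity classes. A scalar $\ne1$ fixes the three nilpotent classes. It fixes further classes only if it has order 3, namely the $q-1$ classes with characteristic polynomial $T^3-\xi$, $\xi\ne0$. Counting fixed points gives
$$\frac{q^3+q^2+q+3(q-2)+(\delta-1)(q-1)}{q-1}=q^2+2q+5+\delta$$
orbits.

We have $\Out\mathfrak a=0$. For $K=\mathfrak a\oplus kw$, the algebra $\Out K$ is spanned by the two derivations in the table. If the coefficient of $w\mapsto w$ is nonzero, the other one is removed by an automorphism $y\mapsto y+\alpha(y)w$ ($y\in\mathfrak a$), where $\alpha$ is a linear form on $\mathfrak a/[\mathfrak a,\mathfrak a]$.

For $K=kx\ltimes k^2$ with $a$ invertible,
$$\Out K=\{(\lambda,b)\mid[b,a]=\lambda a\}/k(0,a).$$
For $a=1$ this is $\mathfrak{gl}(2)/k$. A nonzero element of trace 0 has a nilpotent representative. For trace 1 the invariant is the determinant modulo $\{t^2+t\mid t\in k\}$, and it takes two values. If $\operatorname{tr}a=1$, then $\lambda=0$ and $b\in k[a]$, so $\Out K$ is a line. In the last row $\Out K$ has the basis $(0,1)$, $(1,\operatorname{diag}(1,0))$. Conjugation by $(1+t)+ta$ adds $t^2(0,1)$ to the second basis vector. This leaves three orbits.

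(2) Let $\varphi$ have rank 2, so that $\dim K\le2$. If $K=\mathfrak a$, it is a direct summand, because $\mathfrak a$ has no center and no outer derivations. Otherwise $K$ is abelian. Then $Q$ is given by commuting matrices $a_1,a_2$ and a class $c\in H^2(U,K)=K/(a_1K+a_2K)$, modulo $\SL(U)\times\GL(K)$.

If $a_1,a_2$ are linearly dependent, we make $a_2=0$, and the invariant of the action is the matrix class of $a_1$. The nonzero classes $c$ form one orbit: either $a_1=0$, or the cokernel has dimension $\le1$ and scalars suffice. For $\dim K=2$ there are three singular matrix classes. This gives (a).

If $a_1,a_2$ are independent, they span a commutative algebra $B\subset\operatorname{End}K$ containing 1, and so $c=0$. Up to conjugacy $B$ is $k\times k$, $k_2$ or $k[\e]$. Modulo $\SL(U)$ there remains the element $a_1\wedge a_2\in\Lambda^2B$. In the first two cases the automorphisms of $B$ have determinant $\pm1=1$, which leaves $q-1$ classes each. In the third case conjugation scales $\e$ arbitrarily, which leaves one class. This gives (b).
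\end{Proof}

In the next theorem $\partial$ is the derivation $d/d\e$ of $A$, and $D_1,D_2$ denote $(\ad e)^2,(\ad f)^2$ on the algebra in question.

\begin{theo}\label{even6}
Let $p=2$. The 7-dimensional Lie algebras with 6-dimensional core are the following $P\rtimes kd$, without repetition.
\begin{center}
\begin{tabular}{l|l|l}
$P$&$d$&number\\ \hline
$S\oplus S$&$0$, $(D_1,0)$, $(D_1,D_1)$&$3$\\
$S\otimes k_2$&$0$, $D_1$&$2$\\
$R_0$&$0$, $D_1$, $\e D_1$, $D_1+\e D_1$, $D_1+\e D_2$,&\\
&$\e\partial$, $\e\partial+D_1$, $\partial$, $(1+\e)\partial$&$9$\\
$R_1$&$0$, $D_2$, $\e D_2$, $D_2+\e D_2$, $D_1$, $D_1+\e D_2$, $\e D_1$,&\\
&$D_1+\e D_1+\xi\e D_2$ $(\xi\in k)$, $\e D_1+\eta D_2$ $(\eta\in k^*/(k^*)^3)$&$q+7+\delta$
\end{tabular}
\end{center}
\end{theo}
\begin{Proof}
(1) In the first two cases $\Out P$ is $U\oplus U$ and $U\otimes k_2$. The groups are $\SL_2(k)\wr\mathbb Z/2$ and a group containing $\SL_2(k_2)$. The orbits are as stated.

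(2) Let $R=R_0$ or $R_1$. An element of the centroid of $R$ preserves $\e R=[R,\e R]$ and induces a scalar on $S$. After subtracting this scalar it becomes a module homomorphism $S\to\e R$, hence a multiple of $\e$. So the centroid is $A$, and all derivations and automorphisms of $R$ act on $A$.

Every derivation of $S$ lifts to an $A$-linear derivation of $R$, since $\Der S$ is spanned by $\ad S$ and squares. The $A$-linear derivations which induce 0 on $S$ form $\e\Der S$. Hence the $A$-linear part of $\Out R$ is the free module $AD_1\oplus AD_2=U\oplus\e U$.

(3) For $R_0$ we obtain $\Out R_0=(U\oplus\e U)\rtimes\Der A$. The group $\Aut R_0$ is generated by $\SL_2(k)$, the scalings of $\e$, and the maps $1+\e D$ with $D\in\Der S$. The last ones act trivially on $U\oplus\e U$. For $\zeta=(a+b\e)\partial$ we have
$$(1+\e D)\,\zeta\,(1+\e D)=\zeta+(a+b\e)D+a\e D^2.$$
Let $d=\zeta+u+\e u'$ with $u,u'\in U$.

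If $a\ne0$, we first remove $u$ by a suitable $D$. We then remove $u'$ by an inner $D$, which is possible because every element of $U$ is a square. Scaling leaves $\partial$ and $(1+\e)\partial$.

If $a=0\ne b$, we can remove $u'$, and $u$ is zero or conjugate to $D_1$.

If $\zeta=0$, we have the pair $(u,u')$ modulo $\SL(U)$ and independent scalings. This gives five orbits.

(4) Let $R=R_1$. The map $s:x\mapsto(\ad x)^2\in\Out R$ is additive and vanishes on $\e R$. The multiplication table gives
$$s(e)=D_1,\qquad s(f)=D_2,\qquad s(h)=\e D_2.$$
For every derivation $D$, the commutator $[D,(\ad x)^2]=\ad[Dx,x]$ is inner. So $D$ centralizes both $D_2$ and $\e D_2$ in $\Out R$, and this forces $D(\e)=0$. Hence $\Out R_1=U\oplus\e U$.

An automorphism commutes with $s$ and fixes $h$ modulo $\e R$. So it acts on $U$ through $\SL(U)$, and it fixes $\e D_2$. Its action therefore has the form
$$D_1\mapsto\tau^{-1}D_1+bD_2,\qquad D_2\mapsto\tau D_2,\qquad\e\mapsto\tau^{-1}\e.$$
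All $\tau=t^2\in k^*$ and $b=b_0^2\in k$ occur, by means of $e\mapsto t^{-1}e+b_0f$, $f\mapsto tf$, $h\mapsto h$, $\e\mapsto t^{-2}\e$.

Write $d=xD_1+yD_2+x'\e D_1+y'\e D_2$. The parameter $b$ adds $b(x,x')$ to $(y,y')$. The parameter $\tau$, together with a scalar $\mu$, multiplies $(x,y,x',y')$ by $\mu(\tau^{-1},\tau,\tau^{-2},1)$.

If $x=x'=0$, there are four orbits. If $x\ne0$, we normalize $(x,y)=(1,0)$. The remaining action is $(x',y')\mapsto(\tau^{-1}x',\tau y')$, with $q+2$ orbits. If $x=0\ne x'$, we normalize $(x',y')=(1,0)$. The remaining action is $y\mapsto\tau^3y$, with $1+\delta$ orbits.
\end{Proof}

\noindent{\em Proof of Theorem \ref{main}.} It remains to count. Let $s_n$ be the number of solvable algebras of dimension $n$, given by (D). Sorted by the dimension of the core, the numbers in dimensions 6 and 7 are as follows.
\begin{center}\small
\begin{tabular}{l|ccc|cccc}
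&\multicolumn{3}{c|}{$\dim L=6$}&\multicolumn{4}{c}{$\dim L=7$}\\
core&3&5&6&3&5&6&7\\ \hline
$p=2$&$s_3+q+8$&0&4&$s_4+q^2+8q+24+\delta$&0&$q+21+\delta$&$q+4$\\
$p=3$&$s_3$&6&$q+6$&$s_4$&$2q+11$&$2q+13$&6\\
$p=5$&$s_3$&3&5&$s_4$&$q+4$&7&3\\
$p=7$&$s_3$&2&4&$s_4$&$q+2$&6&3\\
$p>7$&$s_3$&2&4&$s_4$&$q+2$&6&2
\end{tabular}
\end{center}
Adding up gives the stated numbers; note that $\delta=1$ for $p=3$ and $\delta=3$ for $p=7$. The dimensions $\le5$ are read off directly from the lists.\hfill$\Box$

\bigskip

We finally compare dimension 6 with \cite{St}, in the numbering of its arXiv version.

For $p=2$, case 2 of Theorem 5.1 there omits the algebra $L(S,Q,\varphi)$ in which $\varphi$ is onto and $Q$ is the Heisenberg algebra. Case 3(a) omits the value $\xi=0$. The two algebras of case 3(b) are isomorphic, as one sees on replacing $x^{(3)}\partial$ by $x^{(3)}\partial+h$.

For $p=3$, the table with $\beta=1$ in Proposition 4.5 there violates the Jacobi identity on $(h,e,v_0)$. Cases 4 and 5 of Theorem 5.3 are both isomorphic to $P_0[k\theta]$, by \eqref{act}. The algebras $S\ltimes M_\lambda$ are not determined by the character of $M_\lambda$: the modules $M_0$ and $M_{-1}$ have the same character.

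For $p=5$ the list of \cite{St} agrees with ours, but it has $q+13$ members and not $q+12$.

\begin{thebibliography}{99}
\bibitem{Bl} R.E. Block, On the extensions of Lie algebras, {\em Canad. J. Math.} 20 (1968), 1439--1450.
\bibitem{CSS} D. Cushing, G.W. Stagg, D.I. Stewart, A Prolog assisted search for new simple Lie algebras, arXiv:2207.01094.
\bibitem{Dz} A.S. Dzhumadil'daev, On the cohomology of modular Lie algebras, {\em Math. USSR-Sb.} 47 (1984).
\bibitem{FG} D. Frohardt, R.L. Griess, Automorphisms of modular Lie algebras, {\em Nova J. Algebra Geom.} 1 (1992).
\bibitem{G} W.A. de Graaf, Classification of solvable Lie algebras, {\em Experiment. Math.} 14 (2005), 15--25.
\bibitem{GG} A. Grishkov, M. Guerreiro, On simple Lie algebras of dimension seven over fields of characteristic 2, {\em S\~ao Paulo J. Math. Sci.} 4 (2010), 93--107.
\bibitem{GGA} A. Grishkov, M. Guerreiro, W.F. de Araujo, On the classification of simple Lie algebras of dimension seven over fields of characteristic 2, {\em S\~ao Paulo J. Math. Sci.} 14 (2020).
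\bibitem{GGRZ} A. Grishkov, H. Guzzo Jr., M. Rasskazova, P. Zusmanovich, On simple 15-dimensional Lie algebras in characteristic 2, arXiv:2104.01400.
\bibitem{HS} G. Hochschild, J.-P. Serre, Cohomology of Lie algebras, {\em Ann. of Math.} 57 (1953), 591--603.
\bibitem{Jac} N. Jacobson, Classes of restricted Lie algebras of characteristic $p$, II, {\em Duke Math. J.} 10 (1943), 107--121.
\bibitem{Lin} L. Lin, Nonalternating Hamiltonian algebra $P(n,m)$ of characteristic two, {\em Comm. Algebra} 21 (1993).
\bibitem{MT} G. Malle, D. Testerman, {\em Linear Algebraic Groups and Finite Groups of Lie Type}, Cambridge Univ. Press, 2011.
\bibitem{PS} A. Premet, H. Strade, Simple Lie algebras of small characteristic VI. Completion of the classification, arXiv:0711.2899.
\bibitem{Sch} C. Schneider, A computer-based approach to the classification of nilpotent Lie algebras, {\em Experiment. Math.} 14 (2005), 153--160.
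\bibitem{SS} T. Skjelbred, T. Sund, Sur la classification des alg\`ebres de Lie nilpotentes, {\em C. R. Acad. Sci. Paris} 286 (1978).
\bibitem{Sk} S. Skryabin, Toral rank one simple Lie algebras of low characteristics, {\em J. Algebra} 200 (1998), 650--700.
\bibitem{St} H. Strade, Lie algebras of small dimension, arXiv:math/0601413.
\bibitem{SF} H. Strade, R. Farnsteiner, {\em Modular Lie Algebras and Their Representations}, Marcel Dekker, 1988.
\bibitem{Tu} P. Turkowski, Low-dimensional real Lie algebras, {\em J. Math. Phys.} 29 (1988).
\bibitem{VL} M. Vaughan-Lee, Simple Lie algebras of low dimension over GF(2), {\em LMS J. Comput. Math.} 9 (2006), 174--192.
\end{thebibliography}
\end{document}
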